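\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{A short proof of alignment under degenerate communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietert and Shvydkoy proved that a Cucker--Smale flock on $\R^d$ aligns whenever the kernel has a fat tail, even if it vanishes at short range. This note gives a proof without their corrector functionals. While little energy is dissipated, trajectories are almost straight, and uniform motion cannot stay in a ball. Averaging this observation over pairs of agents gives a rate independent of the size of the flock, and treats the discrete and hydrodynamic models at once. We also give short proofs of their two theorems on the circle, with improved rates.
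\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the large time behavior of the Cucker--Smale system
\begin{equation}\label{e:CS}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N\phi(|x_i-x_j|)(v_j-v_i),\qquad x_i\in\Omega,
\end{equation}
where $\Omega=\R^d$ or $\T=\R/2\pi\mathbb Z$, and of its macroscopic version, the Euler alignment system
\begin{equation}\label{e:EA}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad
\partial_tv+v\cdot\nabla v=\int_\Omega\phi(|x-y|)(v(y)-v(x))\rho(y)\,dy .
\end{equation}
The classical theory \cite{CS,HL} gives convergence to a common velocity when $\phi$ is positive, non-increasing and not integrable at infinity. Progress toward alignment is measured by
\[
\cV_p=\frac1{N^2}\sum_{i,j}|v_i-v_j|^p,\qquad\text{or}\qquad
\cV_p=\iint|v(x)-v(y)|^p\rho(x)\rho(y)\,dx\,dy .
\]
If $\phi$ vanishes at short range, the dissipation of $\cV_2$ at a given instant does not control $\cV_2$. Dietert and Shvydkoy \cite{DS} overcame this by adding nonlinear correctors to the energy. To our knowledge theirs is the only published proof of Theorem~\ref{t:R} below. See \cite{MPT,Sgen} for local kernels, and \cite{AL} for a recent discussion and a result on unidirectional flows.

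We work with the two classes of kernels $\phi\ge0$ used in \cite{DS}. A \emph{smooth} kernel belongs to $C^1([0,\infty))$ and has $K=\sup\phi<\infty$. (The finiteness of $K$ is also used in \cite{DS}, in the proof of parts (ii) and (iii) below. Part (i) does not need it.) A \emph{singular} kernel belongs to $C^1((0,\infty))$ and has $\int_0^1\phi\,dr=\infty$. For singular kernels the initial positions are distinct, and terms with $i=j$ are omitted. The main theorem of \cite{DS} is the following.

\begin{theorem}[Alignment on $\R^d$]\label{t:R}
Let $\phi$ be smooth or singular. Assume that for some $r_0>0$ and some non-increasing $\Phi$,
\begin{equation}\label{e:tail}
\phi(r)\ge\Phi(r)\ \text{ for } r>r_0,\qquad \int_{r_0}^\infty\Phi(r)\,dr=\infty .
\end{equation}
\begin{itemize}
\item[(i)] Every solution of \eqref{e:CS} has $\cV_2\to0$, at a rate that may depend on $N$.
\item[(ii)] For smooth $\phi$, every solution of \eqref{e:CS} has $\cV_2,\cV_4\to0$ at a rate independent of $N$. The rate depends only on the kernel and on bounds for the initial diameters in position and velocity.
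\item[(iii)] For smooth $\phi$, every strong solution of \eqref{e:EA} has $\cV_2,\cV_4\to0$.
\end{itemize}
\end{theorem}

The proof in \cite{DS} introduces a directed distance, two cutoffs, and correctors of orders one and three, each with three remainders to estimate. We replace all of this by the fact that a curve gains a displacement of at most $2r_0$ from its visits to a ball of radius $r_0$. Together with Taylor's formula and the energy law, this proves (ii) and (iii). Part (i) follows directly from the monotonicity of $\cV_1$. The proof is contained in Sections \ref{s:pre} and \ref{s:R}.

The other two theorems of \cite{DS} concern the circle, where $|x|$ denotes the distance to $0$. They can be shortened as well, by a separate argument.

\begin{theorem}[Alignment on $\T$]\label{t:T}
Let $\phi$ be smooth or singular, and not identically zero on $(0,\pi]$. For $t\ge2$, solutions of \eqref{e:CS} on $\T$ satisfy:
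\begin{itemize}
\item[(i)] $\cV_2(t)\le CN/t$;
\item[(ii)] $\cV_2(t)\le C/t$, if $r^2\phi(r)$ is bounded near $0$;
\item[(iii)] $\cV_2(t)\le C/\ln t$, if $\lambda r^{-\beta}\one_{r<r_0}\le\phi(r)\le\Lambda r^{-\beta}$ with $\beta>2$ and $\lambda,\Lambda,r_0>0$.
\end{itemize}
Here $C$ depends only on $\phi$, on $\cV_2(0)$ and, in (iii), on the initial value of the functional \eqref{e:C}. Part (ii), and part (iii) with $\beta<3$, also hold for strong solutions of \eqref{e:EA}.
\end{theorem}

\begin{theorem}\label{t:sup}
Let $\phi$ be smooth and not identically zero on $(0,\pi]$. A global classical solution of \eqref{e:EA} on $\T$ with mean velocity $\bar v=\int\rho v\big/\!\int\rho$ satisfies $\sup_x|v(x,t)-\bar v|\le Ct^{-1/4}$ for $t\ge4$.
\end{theorem}

The rates in \cite{DS} are $\ln t/t$ for Theorem~\ref{t:T}(ii), an unquantified one for (iii), and $(\ln t/t)^{1/5}$ for Theorem~\ref{t:sup}.

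Several ingredients are borrowed. The idea that agents eventually move almost freely appears in \cite[Section 4]{DS}. There it serves on the circle, as a qualitative argument for fixed $N$ and in the proof of the uniform estimate. What we add is its quantitative, averaged form in the open space, through an inequality of Landau's type (Lemma~\ref{l:path}). Lemma~\ref{l:V1} comes from \cite[Section 2]{DS} and is reproved here. Convergence of velocities under symmetric interactions is known from \cite{HT}, and the use of a primitive of $\phi$ goes back to \cite{HL}. Absence of collisions was established in \cite{CCMP,DS}, and uniform separation for certain power kernels in \cite{YYC}.

\section{Preliminaries}\label{s:pre}

Write $x_{ij}=x_i-x_j$, $v_{ij}=v_i-v_j$, $\phi_{ij}=\phi(|x_{ij}|)$, and so on. Let $m$ be the uniform probability measure on $\{1,\dots,N\}$, and put $\av{f_{ij}}=\iint f_{ij}\,dm(i)\,dm(j)$. Then $\cV_p=\av{|v_{ij}|^p}$, and \eqref{e:CS} reads
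\begin{equation}\label{e:L}
\dot x_i=v_i,\qquad \dot v_i=-\int\phi_{ij}v_{ij}\,dm(j).
\end{equation}
Exchanging $i$ and $j$ gives, for any family of vectors $h_i$,
\begin{equation}\label{e:sym}
2\int h_i\cdot\dot v_i\,dm(i)=-\av{\phi_{ij}\,h_{ij}\cdot v_{ij}} .
\end{equation}
Constant $h$ shows that $\bar v=\int v_i\,dm$ is conserved. Since $\cV_2=2\int|v_i|^2dm-2|\bar v|^2$, the choice $h=v$ gives the energy law
\begin{equation}\label{e:energy}
\dot\cV_2=-\cI_2,\qquad \cI_2=2\av{\phi_{ij}|v_{ij}|^2}.
\end{equation}

For smooth kernels we also use the standard maximum principle: velocities stay in the closed convex hull of their initial values. Indeed, if $\ell$ is affine, then $z_i=e^{Kt}\ell(v_i)$ solves a linear system with bounded non-negative coefficients, and such a system preserves non-negativity.

\subsection{Collisions and the first variation}

This subsection concerns only the discrete system.

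\begin{lemma}\label{l:V1}
Over the interval of existence of a solution of \eqref{e:CS}, one has $\int\av{\phi_{ij}|v_{ij}|}dt\le N\cV_1(0)$.
\end{lemma}

\begin{proof}
Let $e_{ij}=v_{ij}/|v_{ij}|$, with $e_{ij}=0$ if $v_{ij}=0$. For almost every $t$, by \eqref{e:sym},
\[
\dot\cV_1=\frac2{N^2}\sum_{i,j}e_{ij}\cdot\dot v_i
=-\frac1{N^3}\sum_{i,j,k}\phi_{ik}\,(e_{ij}-e_{kj})\cdot(v_{ij}-v_{kj}).
\]
Each summand is non-negative, since $e_{ij}\cdot v_{ij}=|v_{ij}|$ and $|e_{ij}|\le1$. Keep those with $j=k$, which equal $\phi_{ik}|v_{ik}|$, and integrate in time.
\end{proof}

The distance $|x_{ij}|$ changes at speed at most $|v_{ij}|$. Hence
\begin{equation}\label{e:dist}
\left|\int_{|x_{ij}(0)|}^{|x_{ij}(t)|}\phi(r)\,dr\right|\le\int_0^t\phi_{ij}|v_{ij}|\,ds\le N^3\cV_1(0).
\end{equation}
For a singular kernel this keeps all distances bounded away from zero. Velocities are bounded by \eqref{e:energy}, so solutions are global for both classes of kernels.

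\subsection{The hydrodynamic system along characteristics}

By a strong solution of \eqref{e:EA} we mean a global $C^1$ solution of finite mass $M>0$ whose velocity is bounded on bounded time intervals. Replacing $(\rho,\phi)$ by $(\rho/M,M\phi)$, we assume $M=1$. Let $x_i(t)$ be the characteristic issued from the point $i\in\Omega$, let $v_i(t)=v(x_i(t),t)$, and let $dm=\rho(\cdot,0)\,dx$. The flow transports $m$ to $\rho(\cdot,t)\,dx$. Thus \eqref{e:L} holds again, and $\cV_p=\av{|v_{ij}|^p}$. For smooth kernels, \eqref{e:sym}, \eqref{e:energy} and the maximum principle follow as above.

\section{Alignment on $\R^d$}\label{s:R}

\begin{proof}[Proof of Theorem~\ref{t:R} (i)]
By \eqref{e:dist} and \eqref{e:tail}, each $x_{ij}$ is bounded. By Lemma~\ref{l:V1}, each $\dot v_i$ is integrable on $[0,\infty)$, so $\dot x_{ij}=v_{ij}$ has a limit. As $x_{ij}$ is bounded, this limit is zero. A rate is given in Remark~\ref{r:rates}.
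\end{proof}

The remaining parts rest on an inequality for a single curve.

\begin{lemma}\label{l:path}
Let $J=[t,t+\tau]$ and $y\in C^2(J;\R^d)$. Then
\[
|\dot y(t)|\le\frac{2r_0}{\tau}+\frac1\tau\int_J|\dot y|\,\one_{|y|>r_0}\,ds+\int_J|\ddot y|\,ds .
\]
\end{lemma}

\begin{proof}
By Taylor's formula, $\tau|\dot y(t)|\le|y(t+\tau)-y(t)|+\tau\int_J|\ddot y|\,ds$. Between its first and last visits to the ball $\{|y|\le r_0\}$, if there are any, the curve is displaced by at most $2r_0$. For the rest of the time it is outside the ball. Hence $|y(t+\tau)-y(t)|\le2r_0+\int_J|\dot y|\one_{|y|>r_0}\,ds$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:R} (ii) and (iii)]
Suppose that initially $|v_{ij}|\le U$ and $|x_{ij}|\le D$, where $U>0$ and $D>r_0$. By the maximum principle, $|v_{ij}(t)|\le U$ and $|x_{ij}(t)|\le D+Ut$. In particular $\cV_4\le U^2\cV_2$, so it suffices to treat $\cV_2$. The function $w(t)=\Phi(D+Ut)$ is non-increasing, satisfies $0<w\le K$, and has $\int_0^\infty w\,dt=\infty$.

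Fix $\tau>0$. At each time in $J=[t,t+\tau]$ we have
\begin{equation}\label{e:two}
\av{|v_{ij}|^2\one_{|x_{ij}|>r_0}}\le\frac{\cI_2}{2w(t+\tau)},\qquad
\av{|\dot v_{ij}|^2}\le4\int|\dot v_i|^2\,dm\le2K\cI_2 .
\end{equation}
The first bound holds because $\phi_{ij}\ge w(t+\tau)$ when $|x_{ij}|>r_0$. The second is the Cauchy--Schwarz inequality in \eqref{e:L}.

Apply Lemma~\ref{l:path} to $y=x_{ij}$, square, and use Cauchy--Schwarz in time:
\[
|v_{ij}(t)|^2\le\frac{12r_0^2}{\tau^2}+\frac3\tau\int_J|v_{ij}|^2\one_{|x_{ij}|>r_0}\,ds+3\tau\int_J|\dot v_{ij}|^2\,ds .
\]
Averaging over pairs, we obtain from \eqref{e:two} and the energy law
\begin{equation}\label{e:window}
\cV_2(t)\le\frac{12r_0^2}{\tau^2}+\left(\frac{3}{2\tau w(t+\tau)}+6K\tau\right)\big(\cV_2(t)-\cV_2(t+\tau)\big).
\end{equation}
Multiply by $w(t+\tau)\le K$ and integrate over $t\in[0,T]$. On the left use $\cV_2(t)\ge\cV_2(T)$. On the right use $\int_0^T(\cV_2(t)-\cV_2(t+\tau))\,dt\le\tau\cV_2(0)$. The result is
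\begin{equation}\label{e:main}
\cV_2(T)\le\frac{12r_0^2}{\tau^2}+\frac{(2+6K^2\tau^2)\,\cV_2(0)}{\int_0^Tw(t+\tau)\,dt}.
\end{equation}
The denominator tends to infinity with $T$, and $\tau$ is arbitrary. So the infimum over $\tau$ of the right side, with $U^2$ in place of $\cV_2(0)$, tends to zero as $T\to\infty$. It depends only on $r_0,K,\Phi,D,U$. This proves (ii), and (iii) for compactly supported densities.

For a general density, apply Lemma~\ref{l:path} only to pairs with $|x_{ij}(0)|\le D$. The other pairs add at most $U^2\av{\one_{|x_{ij}(0)|>D}}$ to the right sides of \eqref{e:window} and \eqref{e:main}. Let $T\to\infty$, and then $\tau,D\to\infty$.
\end{proof}

\begin{remark}\label{r:rates}
For data of finite diameter, the same estimate gives
\begin{equation}\label{e:rate}
\cV_2(T)\le C\left(\int_0^Tw\,dt\right)^{-1},\qquad C=C(r_0,K,U).
\end{equation}
Indeed, suppose that $a<b$ and $0<\cV_2(a)\le2\cV_2(b)$. Use \eqref{e:main} on $[a,b]$ in place of $[0,T]$, with $\tau^2=24r_0^2/\cV_2(b)$. It gives
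\[
\int_a^bw\,dt\le K\tau+\int_a^bw(t+\tau)\,dt\le K\tau+8+24K^2\tau^2\le\frac{C}{\cV_2(b)} .
\]
If $\cV_2(T)>0$, cut $[0,T]$ at times where $\cV_2=2^n\cV_2(T)$ and sum the geometric series to get \eqref{e:rate}.

For $\Phi(r)=r^{-\beta}$, the rate is $T^{\beta-1}$ if $0\le\beta<1$ and $1/\ln T$ if $\beta=1$. These are the rates of \cite[Remark 3.1]{DS}, where they are independent of $N$ only for $\cV_4$.

In part (i), \eqref{e:dist} confines the distances to a compact set on which $\phi$ is bounded. The argument then runs with an $N$-dependent $K$ and a constant $w$, and gives $\cV_2(T)\le C_N/T$.
\end{remark}

\section{Alignment on $\T$}

Theorem~\ref{t:T} includes estimates uniform in $N$ for singular kernels, for which the second bound in \eqref{e:two} is unavailable. We use a virial functional instead. Up to a constant factor and the shape of the profile, it is the corrector of \cite[Section 4]{DS} with a multiple of $\cV_1$ subtracted. What remains is linear in the velocities, so no directed distance and no case distinctions are needed.

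\subsection{Discrete systems}

\begin{proof}[Proof of Theorem~\ref{t:T}]
Choose a smooth even function $\psi\ge0$ on $\T$ with mean value one, supported where $\phi$ is bounded away from zero. Then $\psi(x)\le C\phi(|x|)$. Let $g$ be the odd periodic function with $g'=1-\psi$, and set
\[
\cG=\av{g(x_{ij})v_{ij}},\qquad h_i=\int g(x_{ij})\,dm(j).
\]
Note that $|\cG|\le C$ and $|h_{ij}|\le C|x_{ij}|$. Since $g$ is odd, \eqref{e:sym} gives
\[
\dot\cG=\cV_2-\av{\psi(x_{ij})|v_{ij}|^2}-\av{\phi_{ij}h_{ij}v_{ij}} .
\]
Consequently,
\begin{equation}\label{e:virial}
\cV_2\le\dot\cG+C\cI_2+C\cR,\qquad \cR=\av{\phi_{ij}|x_{ij}||v_{ij}|}.
\end{equation}
Integrating and using the monotonicity of $\cV_2$, we get
\begin{equation}\label{e:int}
T\cV_2(T)\le C+C\int_0^T\cR\,dt .
\end{equation}

(i) Since $|x_{ij}|\le\pi$, Lemma~\ref{l:V1} bounds the last integral by $\pi N\cV_1(0)\le\pi N\sqrt{\cV_2(0)}$.

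(ii) Here $\cR\le C\sqrt{\cI_2}$ by Cauchy--Schwarz. Put $Y=\int_0^Tt\,\cV_2\,dt$. Integration by parts gives $\int_0^Tt^2\cI_2\,dt\le2Y$ and $\int_0^Tt\,\dot\cG\,dt\le CT$. Multiplying \eqref{e:virial} by $t$ and integrating, we find
\[
Y\le CT+C\int_0^Tt\sqrt{\cI_2}\,dt\le CT+C\sqrt{TY}.
\]
Therefore $\frac12T^2\cV_2(T)\le Y\le CT$.

(iii) As in \cite{CCMP,DS}, consider the collision functional
\begin{equation}\label{e:C}
\cC=\av{\min(|x_{ij}|,r_0)^{2-\beta}} .
\end{equation}
The two bounds on $\phi$ and Cauchy--Schwarz give, for almost every $t$,
\[
\dot\cC\le(\beta-2)\av{|x_{ij}|^{1-\beta}|v_{ij}|\one_{|x_{ij}|<r_0}}\le C\sqrt{\cC\,\cI_2},
\qquad \cR\le C\sqrt{\cC\,\cI_2}.
\]
With $A(t)=\int_0^t\sqrt{\cI_2}\,ds$, it follows that $\sqrt{\cC}\le C(1+A)$ and $\cR\le C(1+A)\dot A$. By \eqref{e:int}, $t\cV_2(t)\le C(1+A(t)^2)$. Hardy's inequality $\int_0^\infty(\frac1t\int_0^tf)^2dt\le4\int_0^\infty f^2dt$, applied to $f=\sqrt{\cI_2}$, now yields
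\[
\cV_2(T)\ln T\le\int_1^T\frac{\cV_2(t)}{t}\,dt\le C+C\int_0^\infty\frac{A(t)^2}{t^2}\,dt\le C. \qedhere
\]
\end{proof}

\subsection{Hydrodynamic systems}

For a singular kernel, the force in \eqref{e:EA} is a principal value. We take its convergence in $L^1(\rho\,dx)$ as part of the notion of a strong solution. This is automatic when $\rho\in C^1$ and $v\in C^2$.

In case (ii), and in case (iii) with $\beta<3$, the function $r^2\phi(r)$ is integrable near $0$. Hence \eqref{e:sym} holds whenever $h_i$ is a Lipschitz function of $x_i$, which covers every choice made in \eqref{e:energy} and \eqref{e:virial}. On bounded time intervals $\rho$ is bounded, $|v_{ij}|\le C|x_{ij}|$, and the flow is bi-Lipschitz. So for $\beta<3$ the functional $\cC$ is finite and may be differentiated under the integral. The proofs of (ii) and (iii) therefore apply as written.

The last proof uses the backward tracking of characteristics from \cite[Section 4.2]{DS}, but needs no splitting of the circle into good and bad sets.

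\begin{proof}[Proof of Theorem~\ref{t:sup}]
By Galilean invariance, assume $\bar v=0$. Lift the characteristics issued from $i\in[0,2\pi)$ to $\R$, including those in vacuum. Characteristics on $\T$ do not cross, so any two of these lifts stay within $2\pi$ of each other. Their center of mass is constant. Hence each lift stays in a fixed interval of length $4\pi$.

Fix $t\ge4$. By Theorem~\ref{t:T}(ii), on $[t/2,t]$ we have
\[
\dot v_i=-v_i\int\phi_{ij}\,dm(j)+\int\phi_{ij}v_j\,dm(j),\qquad
\left|\int\phi_{ij}v_j\,dm(j)\right|\le K\sqrt{\cV_2}\le F:=Ct^{-1/2}.
\]
Suppose that $u=v_i(t)>0$. Since $\dot v_i\le F$ whenever $v_i\ge0$, we have $v_i\ge u/2$ on $[t-\sigma,t]$, where $\sigma=\min\{t/2,\,u/(2F)\}$. The displacement over this interval is at most $4\pi$, so $\sigma u/2\le4\pi$. Thus
\[
u\le\max\{16\pi/t,\ 4\sqrt{\pi F}\}\le Ct^{-1/4}.
\]
The case $u<0$ is symmetric.
\end{proof}

\end{document}
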